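# A short proof of the structure theorem for orthogonality preservers between commutative JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cabezas–Peralta description of linear, possibly discontinuous, orthogonality preserving maps between commutative JB\*-triples. It uses only textbook topology and functional analysis. The weight is bounded at the outset by the uniform boundedness principle and is then given by the explicit formula $r=|Ta|^2/|T(|a|a)|$. This formula yields the continuity and symmetry of both the weight and the composition map.

## 1. The theorem

Let $\mathbb T$ be the unit circle. A *principal $\mathbb T$-bundle* is a subset $L$ of a Hausdorff locally convex complex space such that $\mathbb TL=L$, $0\notin L$, and $L\cup\{0\}$ is compact. Put
$$C_0^{\mathbb T}(L)=\{a\in C_0(L): a(\lambda t)=\lambda a(t)\text{ for all }\lambda\in\mathbb T,\ t\in L\},$$
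with the supremum norm. These Banach spaces represent all commutative JB\*-triples [7]. "Invariant" will mean invariant under $\mathbb T$.

Fix two such bundles $L_1,L_2$, and write
$$E=C_0^{\mathbb T}(L_1),\qquad K=L_1\cup\{0\},\qquad X=K/\mathbb T .$$
Extend each $a\in E$ continuously to $K$ by $a(0)=0$, and write $\delta_t(a)=a(t)$. The support $\operatorname{supp}a$ is the closure of $\{a\ne0\}$ in $K$. This is the convention used in the proof in [3], and Section 5 shows that it is necessary.

**Theorem** (Cabezas–Peralta [3, Theorem 1.1]). *Let $T:E\to C_0^{\mathbb T}(L_2)$ be linear, and suppose that $ab=0$ implies $(Ta)(Tb)=0$. For $s\in L_2$ put $T_s(a)=Ta(s)$. Partition $L_2$ into the sets $L^z$, $L^d$, $L^c$ on which $T_s$ is, respectively, zero, discontinuous, and nonzero and continuous. Then:*

**(a)** *The three sets are invariant, $L^z$ is closed, and $L^d$ is open.*

**(b)** *There is a continuous map $\sigma:L^c\cup L^d\to X$ such that $\sigma(\lambda s)=\sigma(s)$ for $\lambda\in\mathbb T$, and $Ta(s)=0$ whenever the orbit $\sigma(s)$ is not contained in $\operatorname{supp}a$.*

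**(c)** *There are a continuous map $\varphi:L^c\to L_1$ with $\varphi(s)\in\sigma(s)$ and a bounded continuous function $r:L^c\to(0,\infty)$ such that*
$$Ta(s)=r(s)\,a(\varphi(s)),\qquad \varphi(\lambda s)=\lambda\varphi(s),\qquad r(\lambda s)=r(s)$$
*for all $a\in E$, $s\in L^c$ and $\lambda\in\mathbb T$.*

**(d)** *The set $\sigma(L^d)$ consists of finitely many orbits.*

The multi-valued map $\hat\varphi$ of [3] is $\sigma$, with each orbit regarded as a subset of $K$. Thus (b) contains assertions (b.1)–(b.3) of [3].

## 2. Previous work and what is new

Following work of Abramovich [1] and others, Jarosz [5] proved the corresponding theorem for $C(K)$-spaces. Jeang and Wong [6] extended it to $C_0(L)$-spaces; see also Font and Hernández [4]. Leung, Ng and Wong [8] obtained related results for $C_0(\Omega)$-modules.

The only proof of the full theorem above that I know is that of [3], which adapts the Jarosz–Jeang–Wong argument through fifteen numbered auxiliary statements. I could not search the literature, so my claims of novelty and simplicity are relative to the work I know.

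The contribution here is the proof, which removes three parts of the earlier argument.

1. **An explicit formula replaces the analysis of $r$ and $\varphi$.** On $C(K)$ the weight is $T1$, but no element of $E$ equals $1$ even locally. In [3] this is handled by proving uniqueness of the representation, equivariance, local boundedness of $r$, continuity of $\varphi$ by extracting subnets, and finally continuity of $r$ (2.6, 2.7 and 2.9–2.11 there). Formula (4) below replaces all five statements. I have not seen it used for this purpose.

2. **Part (a) and the bound on $r$ need no structure theory.** In [3] they come last and depend on the representation and the finiteness argument (2.13–2.15). Here the uniform bound comes first, from Banach–Steinhaus, without using orthogonality.

3. **The support of $T_s$ need not be determined.** We choose any point common to the supports of all $a$ with $T_s(a)\neq0$. We never need its uniqueness, and a single observation proves that the choice is both continuous and invariant.

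The equivariant Urysohn lemma and the Stone–Weierstrass argument of [3] are also unnecessary.

The partition of unity in Step 2, the kernel comparison in Step 3 and the disjoint sum in Step 4 are classical devices, used in [3, 5, 6]. Arguments of the last kind go back at least to Bade and Curtis [2]. Uniform boundedness is standard in automatic continuity, and I recall a similar use of it in the work of Leung, Ng and Wong. No result from these papers is assumed.

## 3. Proof of the theorem

We first record two elementary observations.

**Evaluations.** The space $E$ contains the restrictions of all continuous linear functionals on the ambient space. By Hahn–Banach it separates the points of $K$. Since $K$ is compact, its topology is therefore the weak topology induced by $E$. Also, $\|\delta_t\|=1$ for $t\in L_1$: choose $a\in E$ with $a(t)=1$ and evaluate at $a/\max(1,|a|)\in E$.

**Cutoffs.** The compact space $X$ is Hausdorff, since averaging over $\mathbb T$ a Urysohn function for two distinct orbits gives a continuous invariant function separating them. We identify subsets of $X$ and functions on $X$ with their invariant counterparts on $K$. Thus $\operatorname{supp}a$ is a closed subset of $X$, $|a|\in C(X)$, and $fa\in E$ whenever $a\in E$ and $f\in C(X)$. A *cutoff at $x\in X$* is a continuous $f:X\to[0,1]$ equal to $1$ near $x$. By Urysohn's lemma, there is one supported in any given neighbourhood of $x$.

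### Step 1. Proof of (a)

The three sets are invariant because $T_{\lambda s}=\lambda T_s$. The set $L^z=\bigcap_a\{Ta=0\}$ is closed.

The continuous functionals $T_s$, $s\notin L^d$, are pointwise bounded, since $|T_s(a)|\le\|Ta\|$. By Banach–Steinhaus, their norms are bounded by some $R<\infty$. Hence
$$L_2\setminus L^d=\bigcap_{a\in E}\{s:|Ta(s)|\le R\|a\|\},$$
which is closed.

### Step 2. Proof of (b)

Fix $s\notin L^z$. We claim that the supports of the functions $b\in E$ with $Tb(s)\ne0$ have a common point in $X$.

Otherwise their complements cover $X$. There are then finitely many such functions $b_i$ and a partition of unity $(f_i)$ in $C(X)$ with $f_ib_i=0$. For every $a\in E$ we have $(f_ia)b_i=0$, so $T(f_ia)(s)=0$. Summing over $i$ gives $Ta(s)=0$, contrary to $s\notin L^z$.

Let $\sigma(s)$ be any common point. Then
$$Ta(s)\ne0\ \Longrightarrow\ \sigma(s)\in\operatorname{supp}a, \tag{1}$$
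which is the last assertion of (b). Applying (1) to $a-b$ gives
$$a=b\text{ near }\sigma(s)\ \Longrightarrow\ Ta(s)=Tb(s). \tag{2}$$

Let $U$ be a neighbourhood of $\sigma(s)$, and choose $a$ with $Ta(s)\neq0$. By (2), we may multiply $a$ by a cutoff and assume that $\operatorname{supp}a\subset U$. By (1), $\sigma$ maps the open invariant neighbourhood $\{Ta\ne0\}$ of $s$ into $U$. So $\sigma$ is continuous at $s$. Moreover, $\sigma(\lambda s)$ lies in every such $U$, so $\sigma(\lambda s)=\sigma(s)$.

### Step 3. Proof of (c)

Let $s\in L^c$, and let $t$ be a point of the orbit $\sigma(s)$. If $a(t)=0$ and $\varepsilon>0$, take a cutoff $f$ at $\sigma(s)$ supported in $\{|a|<\varepsilon\}$. By (2),
$$|Ta(s)|=|T(fa)(s)|\le R\varepsilon .$$
Thus $\ker\delta_t\subset\ker T_s$, so $T_s=c\,\delta_t$ for a scalar $c$. Since $T_s\ne0$, both $c$ and $t$ are nonzero. Put $r(s)=|c|$ and $\varphi(s)=(c/|c|)\,t\in\sigma(s)$. Then
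$$Ta(s)=r(s)\,a(\varphi(s))\quad(a\in E),\qquad 0<r(s)=\|T_s\|\le R. \tag{3}$$

Applying (3) to $a$ and to $|a|a$ gives $|Ta|^2=r^2|a\circ\varphi|^2$ and $|T(|a|a)|=r\,|a\circ\varphi|^2$ on $L^c$. Therefore
$$\boxed{\,r=\frac{|Ta|^2}{|T(|a|a)|}\,}\qquad\text{on }L^c\cap\{Ta\ne0\}. \tag{4}$$
These sets are invariant, relatively open, and cover $L^c$. The right side of (4) is continuous and invariant, and hence so is $r$.

It follows that, for every $a\in E$, the function $a\circ\varphi=Ta/r$ is continuous on $L^c$ and satisfies $a(\varphi(\lambda s))=a(\lambda\varphi(s))$. Since $E$ induces the topology of $K$ and separates its points, $\varphi$ is continuous and $\varphi(\lambda s)=\lambda\varphi(s)$.

### Step 4. Proof of (d)

Suppose that $\sigma(L^d)$ is infinite, and let $p\in X$ be an accumulation point of it. Choose recursively $s_n\in L^d$ and cutoffs $f_n$ at $\sigma(s_n)$ whose supports are pairwise disjoint and omit $p$. This is possible because the complement $U$ of the supports already chosen is an open neighbourhood of $p$. The open set $U\setminus\{p\}$ therefore meets $\sigma(L^d)$, and we take the next point and support inside it.

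Since $T_{s_n}$ is unbounded, there is $a_n\in E$ with $\|a_n\|\le2^{-n}$ and $|Ta_n(s_n)|\ge n$. The function $a=\sum_n f_na_n$ belongs to $E$ and equals $a_n$ near $\sigma(s_n)$. By (2), $|Ta(s_n)|\ge n$ for all $n$. This is impossible, because $Ta$ is a bounded function. ∎

## 4. The bijective case

For completeness, we also derive the main application in [3].

**Corollary.** *If $T$ is also bijective, then $L^c=L_2$, $T$ is bounded, $T^{-1}$ preserves orthogonality, and $\varphi:L_2\to L_1$ is a homeomorphism.*

*Proof.* The two observations opening Section 3 apply to both bundles. They provide a function in $C_0^{\mathbb T}(L_j)$ that is nonzero at a prescribed point of $L_j$ and supported in a prescribed invariant neighbourhood of it. Surjectivity therefore gives $L^z=\emptyset$. Injectivity and (1) show that
$$\sigma(L_2)\text{ meets every nonempty open subset of }L_1/\mathbb T. \tag{5}$$

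Suppose that $s\in L^d$. Since $L^d$ is open and invariant, surjectivity gives $a\in E$ with $Ta(s)\ne0$ and $Ta=0$ on $L^c$. By (3), the open set $W=\{|a|>0\}\subset L_1/\mathbb T$ misses $\sigma(L^c)$. The set $W\setminus\sigma(L^d)$ is open by (d), and hence empty by (5).

Thus $W$ is finite and open, so it equals $\operatorname{supp}a$ and consists of isolated points. By (1), $\sigma(s)$ is isolated. Now (2) gives $\ker\delta_t\subset\ker T_s$ for $t\in\sigma(s)$. So $T_s$ is continuous, a contradiction.

Hence $L^c=L_2$ and $\|T\|\le R$. By (5), the invariant set $\varphi(L_2)$ is dense in $L_1$. By (3), $(Ta)(Tb)=0$ then implies $ab=0$, so $T^{-1}$ preserves orthogonality.

Applying what we have proved to $T^{-1}$ gives $T^{-1}b=r'\cdot(b\circ\varphi')$, with $r'>0$ and $\varphi':L_1\to L_2$ continuous. Consequently
$$\delta_t=r'(t)\,r(\varphi'(t))\,\delta_{\varphi(\varphi'(t))}\qquad(t\in L_1).$$
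Taking norms shows that the scalar factor is $1$, so $\varphi(\varphi'(t))=t$. Symmetrically, $\varphi'\circ\varphi$ is the identity. ∎

## 5. Two remarks on the source

Neither remark is used in the proofs above.

**Supports must be taken in $K$.** The introduction of [3] defines supports by closure in $L_1$. This makes no difference to (b) unless $\sigma(s)=\{0\}$, but with that reading (b) can fail.

Take $L_1=\bigcup_{n\ge1}\frac1n\mathbb T\subset\mathbb C$, so that $E\cong c_0$, and take $L_2=\mathbb T$. Fix a free ultrafilter on $\mathbb N$, and let $M\subset c_0$ be the subspace of sequences vanishing on some member of it. Since $u=(1/n)_n\notin M$, there is a linear functional $\psi$ with $\psi|_M=0$ and $\psi(u)=1$. If $ab=0$, then $a$ or $b$ lies in $M$. Hence $Ta(s)=s\,\psi(a)$ preserves orthogonality.

Let $u_k$ be $u$ with its $k$th term replaced by $0$. Then $\psi(u_k)=1$ for every $k$, but no orbit lies in the supports of all the $u_k$ if closures are taken in $L_1$.

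**Two repairable gaps in [3] are avoided.** The proof of Proposition 2.12 there assigns pairwise disjoint neighbourhoods to an arbitrary sequence of distinct orbits, which in general requires passing to a subsequence. Remark 2.14 there uses that $r(s)$ depends only on the orbit of $\varphi(s)$, which fails for $T:\mathbb C\to\mathbb C^2$, $z\mapsto(z,2z)$. Steps 4 and 1, respectively, replace these arguments.

## References

References [2] and [8] are cited from memory, for attribution only.

1. Y. A. Abramovich, *Multiplicative representation of disjointness preserving operators*, Indag. Math. **45** (1983), 265–279.
2. W. G. Bade and P. C. Curtis, Jr., *Homomorphisms of commutative Banach algebras*, Amer. J. Math. **82** (1960), 589–608.
3. D. Cabezas and A. M. Peralta, *Linear orthogonality preservers between function spaces associated with commutative JB\*-triples*, arXiv preprint, May 2022.
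4. J. J. Font and S. Hernández, *On separating maps between locally compact spaces*, Arch. Math. **63** (1994), 158–165.
5. K. Jarosz, *Automatic continuity of separating linear isomorphisms*, Canad. Math. Bull. **33** (1990), 139–144.
6. J.-S. Jeang and N.-C. Wong, *Weighted composition operators of $C_0(X)$'s*, J. Math. Anal. Appl. **201** (1996), 981–993.
7. W. Kaup, *A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces*, Math. Z. **183** (1983), 503–529.
8. C.-W. Leung, C.-K. Ng and N.-C. Wong, *Automatic continuity and $C_0(\Omega)$-linearity of linear maps between $C_0(\Omega)$-modules*, J. Operator Theory **67** (2012), 3–20.
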